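\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fat}{\mathrm{fat}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{\bf On Sequential Covering Numbers That Do Not Depend on the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the sequential $\ell_2$ covering numbers of a function class in terms of its sequential fat-shattering dimensions, with no dependence on the horizon: the entropy at scale $\alpha$ is at most $C\sum_{j\ge0}\fat_{c2^j\alpha}$. This settles a question that goes back to the introduction of these numbers. It gives sequential versions of the entropy bounds of Dudley and of Mendelson and Vershynin, of the Rudelson--Vershynin integral theorem, and of Sudakov's inequality. In particular, a class of Littlestone dimension $d$ is approximated, on all but a $\delta$ fraction of the rounds, by $(2/\delta)^{O(d)}$ deterministic experts. Horizon-free bounds were known for a randomized relaxation, the \emph{fractional} covering number. Our main step shows that every fractional cover can be rounded to a true cover, with a polynomial loss in size and a constant loss in radius. The proof passes in both directions between deterministic regret inequalities and martingale inequalities.
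\end{abstract}

\section{Introduction}

Let $\F$ be a class of $[-1,1]$-valued functions on a set $\X$. Uniform laws of large numbers for martingales indexed by $\F$, and regret against $\F$, are controlled by the sequential covering numbers $\cN_2(\F,\alpha,n)$, where $\alpha$ is the scale and $n$ is the horizon. Rakhlin, Sridharan and Tewari \cite{RST10,RST15} introduced these numbers and proved that
\begin{align}\label{eq:rst}
\log\cN_2(\F,\alpha,n)\le \fat_\alpha(\F)\,\log\frac{2en}{\alpha},
\end{align}
where $\fat_\alpha$ is the sequential fat-shattering dimension. (Definitions are recalled in Section~\ref{sec:results}.) In the classical theory of empirical processes, the corresponding bound does not contain $n$. This was shown by Dudley \cite{Dudley} and sharpened by Haussler \cite{Haussler} for VC classes, and extended to real-valued classes by Mendelson and Vershynin \cite{MV}. Rudelson and Vershynin \cite{RV} then removed the factor $\log(1/\alpha)$ from the entropy integral. The comparison raises two questions.
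\begin{enumerate}
\item[(a)] Is $\cN_2(\F,\alpha,n)$ bounded uniformly in $n$ when the sequential dimensions are finite, and does the bound have the classical form?
\item[(b)] Can sequential entropy be replaced by the dimension in the entropy integral, for every class and with no logarithmic loss?
\end{enumerate}

Question (a) goes back to \cite{RST10,RST15}. The classical proofs extract a small random set of coordinates, and this step has no evident counterpart when the elements of the cover must be predictable. Alon, Ben-Eliezer, Dagan, Moran, Naor and Yogev \cite{ABDMNY} avoided the difficulty by introducing \emph{fractional} covers, in which a finite set is replaced by a probability measure. They bounded the size of such covers independently of $n$ for Littlestone classes. Block, Dagan and Rakhlin \cite{BDR} proved the fractional bound $(C/\alpha)^{C\fat_{c\alpha}}$ for real-valued classes, and obtained the integral bound on sequential Rademacher complexity under additional complexity assumptions. To our knowledge, (a) has remained open even for binary classes, and (b) has remained open for general classes.

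We answer both questions affirmatively. The method is reminiscent of the equivalence between martingale inequalities and deterministic regret inequalities developed by Rakhlin and Sridharan \cite{RS17}. They use prediction strategies to prove tail bounds, and probabilistic bounds to certify that strategies exist. Since an element of a sequential cover is itself a prediction strategy, a similar exchange can be used to build covers.

One direction of the exchange is visible in the following example, which is essentially the construction of \cite{ABDMNY} and builds on \cite{BPS}. Let $\F\subseteq\{0,1\}^\X$ have Littlestone dimension $d\ge1$, let $\delta\in(0,1]$, and let $n\ge 2d/\delta$. Given a subclass and a point, Littlestone's algorithm \cite{Littlestone} recommends a label such that restricting the subclass to the other label lowers its dimension. For $\omega\in\{0,1\}^n$, consider the expert that follows the recommendation when $\omega_t=0$. When $\omega_t=1$, it flips the recommendation and restricts its subclass to the flipped label.

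Fix $f\in\F$ and $x_1,\ldots,x_n$. Suppose that each wrong recommendation is flipped with probability $p=2d/(\delta n)$, and that correct ones are left alone. On every path there are at most $d$ flips. The number of flips minus $p$ times the number of wrong recommendations is a martingale, so the expected number of errors is at most $d/p=\delta n/2$. This law of $\omega$ has density at most $(2/\delta)^d(1-d/n)^{-n}\le(8/\delta)^d$ with respect to the law $\mu$ of independent Bernoulli$(d/n)$ variables. Hence
\begin{align}\label{eq:example}
\mu\big(\omega:\ \text{expert $\omega$ differs from $f$ on at most $\delta n$ rounds}\big)\ \ge\ \tfrac12(\delta/8)^d .
\end{align}
A pathwise inequality has produced a probabilistic one, in which $\mu$ depends on neither $f$ nor the sequence.

Inequality \eqref{eq:example} does not yet give a cover. A random sample of experts works for any one sequence, but a cover must work for all sequences at once, and a union bound brings $n$ back. We therefore do not select experts from $\mu$. Each of our predictors outputs a weighted median of all of them, and changes its weights according to a short list of instructions. An instruction says when to update, and on which side of a test function the good experts lie. Random test functions would be informative on average, and the other direction of the exchange replaces them by deterministic ones that are informative on every path. Two regret inequalities then bound the length of the list.

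\paragraph{Informal:} If a randomized predictor is close to each target with probability at least $e^{-H}$, then one of $e^{O(H)}$ deterministic predictors is close to each target, whatever the horizon.

\medskip
Section~\ref{sec:results} states the main theorems and their consequences. Section~\ref{sec:fractional} constructs a fractional cover from a multi-scale mistake bound. Section~\ref{sec:pathwise} presents the deterministic inequalities, and Section~\ref{sec:rounding} uses them to round fractional covers. Proofs of the auxiliary statements and of the corollaries are in the Appendix. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line and which we have not tried to optimize.

\section{Results for sequential covering numbers}\label{sec:results}

A \emph{predictable process} $\x=(\x_1,\ldots,\x_n)$ is a sequence of functions of $\epsilon\in\{\pm1\}^n$ such that $\x_t$ depends only on $\epsilon_1,\ldots,\epsilon_{t-1}$. Let $\F\subseteq\reals^\X$ be nonempty, and let $\x$ be $\X$-valued. We say that a real-valued predictable process $\bv$ is \emph{$\alpha$-close to $f$ on the path $\epsilon$} if
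\[
\frac1n\sum_{t=1}^n\big(\bv_t(\epsilon)-f(\x_t(\epsilon))\big)^2\le\alpha^2 .
\]

\begin{definition}[Covers \cite{RST15} and fractional covers \cite{ABDMNY,BDR}]
The sequential covering number $\cN_2(\F,\alpha,\x)$ is the least size of a set of predictable processes that contains, for each $f\in\F$ and each $\epsilon$, a process $\alpha$-close to $f$ on $\epsilon$. We put $\cN_2(\F,\alpha,n)=\sup_\x\cN_2(\F,\alpha,\x)$.

The fractional covering number $\cN^*_2(\F,\alpha,\x)$ is the infimum of those $K$ for which some probability measure on predictable processes gives, for each $f\in\F$ and each $\epsilon$, mass at least $1/K$ to the processes $\alpha$-close to $f$ on $\epsilon$.
\end{definition}

\begin{definition}[Sequential fat-shattering dimension \cite{RST15}]
The dimension $\fat_\alpha(\F)$ is the supremum of those $d\ge0$ for which there are an $\X$-valued predictable process $\x$ and a real-valued predictable process $\bs$, both of length $d$, with the following property: for each $\epsilon\in\{\pm1\}^d$, some $f\in\F$ satisfies $\epsilon_t(f(\x_t(\epsilon))-\bs_t(\epsilon))\ge\alpha/2$ for all $t\le d$.
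\end{definition}

For a $\{0,1\}$-valued class, $\fat_\alpha$ equals the Littlestone dimension when $\alpha\le1$ and vanishes when $\alpha>1$. By an \emph{expert} we mean a sequence of maps $v_t:\X^t\to\reals$. An expert sees $x_1,\ldots,x_t$ and no labels. Composing an expert with $\x$ gives a predictable process.

\begin{theorem}\label{thm:main}
For every nonempty $\F\subseteq\reals^\X$, every $\alpha>0$ and every $n\ge1$,
\begin{align}\label{eq:main}
\frac18\min\{n,\fat_{6\alpha}(\F)\}\ \le\ \log\cN_2(\F,\alpha,n)\ \le\ C\sum_{j\ge0}\fat_{c2^j\alpha}(\F).
\end{align}
Moreover, when the right-hand side is finite, one set of experts achieves the upper bound for all sequences: for each $x_1,\ldots,x_n\in\X$ and $f\in\F$, one of them satisfies $\sum_t(v_t(x_1,\ldots,x_t)-f(x_t))^2\le n\alpha^2$.
\end{theorem}

The lower bound is a routine argument and is included for comparison. The upper bound rests on the next theorem, which holds for each $\x$ separately and makes no assumption on the class.

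\begin{theorem}\label{thm:equiv}
For every nonempty $\F\subseteq\reals^\X$, every $\alpha>0$ and every $\x$,
\[
\log\cN^*_2(\F,\alpha,\x)\ \le\ \log\cN_2(\F,\alpha,\x)\ \le\ C\log\cN^*_2(\F,c\alpha,\x).
\]
\end{theorem}

Let us compare this with what sampling gives. If there is a fractional $\alpha$-cover of size $K$, then on each path at most $K$ functions can be at mutual distance more than $2\alpha$. A union bound over the $2^n$ paths shows that $O(K(n+\log K))$ independent draws form a $3\alpha$-cover with positive probability. Together with \cite{BDR}, this bounds the entropy of a $[-1,1]$-valued class by $C\fat_{c\alpha}\log(2/\alpha)+C\log(2n)$, the best estimate we know how to derive from earlier work. Theorem~\ref{thm:main} removes the second term. It also removes the logarithm from the first term whenever the dimension grows polynomially.

\begin{corollary}\label{cor:classical}
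The following hold for every $n\ge1$.
\begin{enumerate}
\item If $\F\subseteq\{0,1\}^\X$ has Littlestone dimension $d$ and $\delta\in(0,1]$, there are at most $(2/\delta)^{Cd}$ binary experts such that, on every sequence of length $n$, each $f\in\F$ differs from one of them on at most $\delta n$ rounds.
\item If $\F\subseteq[-1,1]^\X$ and $\alpha\in(0,1]$, then $\cN_2(\F,\alpha,n)\le(2/\alpha)^{C\fat_{c\alpha}(\F)}$.
\end{enumerate}
Furthermore, for $\F\subseteq[-1,1]^\X$ and $q>0$, we have $\sup_n\log\cN_2(\F,\alpha,n)=O(\alpha^{-q})$ if and only if $\fat_\alpha(\F)=O(\alpha^{-q})$.
\end{corollary}

The first two statements are the sequential forms of the theorems of Dudley and of Mendelson and Vershynin. They are optimal up to the constant in the exponent, as is already seen from the classical covering numbers of the sets of size at most $d$. Polynomial growth of sequential entropy, uniformly in $n$, is the hypothesis of the per-function variance bounds in \cite{RS17}. The last statement identifies the classes that satisfy it.

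\subsection{Sequential Rademacher complexity}

Let $\Rad_n(\F)=\sup_\x\E\sup_{f\in\F}\sum_{t=1}^n\epsilon_tf(\x_t(\epsilon))$, where $\epsilon$ is uniform on $\{\pm1\}^n$. The next corollary answers question (b).

\begin{corollary}\label{cor:integral}
For every nonempty $\F\subseteq\reals^\X$,
\[
c\int_0^\infty\sqrt{\fat_\delta(\F)}\,d\delta\ \le\ \int_0^\infty\sup_n\sqrt{\log\cN_2(\F,\delta,n)}\,d\delta\ \le\ C\int_0^\infty\sqrt{\fat_\delta(\F)}\,d\delta .
\]
If $\F\subseteq[-1,1]^\X$, then for every $n$,
\begin{align}\label{eq:rv}
\Rad_n(\F)\le C\inf_{\alpha>0}\left\{n\alpha+\sqrt n\int_\alpha^\infty\sqrt{\fat_\delta(\F)}\,d\delta\right\}.
\end{align}
\end{corollary}

By the equivalence in \cite{RS17}, the right-hand side of \eqref{eq:rv} is also a pathwise regret bound for the linear loss, and the supremum of the martingales has a sub-Gaussian tail above it. In the other direction we obtain Sudakov's inequality, so that a bound on $\Rad_n(\F)$ yields a cover at every scale.

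\begin{corollary}\label{cor:sudakov}
For every nonempty $\F\subseteq\reals^\X$, every $\alpha>0$ and every $n\ge1$,
\[
\alpha\sqrt{n\log\cN_2(\F,\alpha,n)}\le C\,\Rad_n(\F).
\]
\end{corollary}

\section{From a mistake bound to a fractional cover}\label{sec:fractional}

For a real-valued class, the example of the Introduction requires an expert to guess the size of each correction as well as its time. This is the source of the factor $\log(1/\alpha)$. We avoid it by tracking the dimensions at all dyadic scales, so that a large correction also makes large progress. Multi-scale versions of Littlestone's algorithm were used earlier for realizable online regression \cite{DG}.

Fix $\beta>0$. For nonempty $V\subseteq\F$, put
\[
\Phi(V)=\sum_{j\ge0}\fat_{2^j\beta}(V),
\]
and assume that $D=\Phi(\F)$ is finite. For $x\in\X$ and $k\in\mathbb Z$, let $V(x,k)=\{f\in V:\lfloor f(x)/\beta\rfloor=k\}$. When this set is nonempty, $\drop(k)=\Phi(V)-\Phi(V(x,k))$ is a nonnegative integer. Let $\hat k(V,x)$ be a minimizer of $\drop$.

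\begin{lemma}\label{lem:drop}
If $V(x,k)$ is nonempty, then $|k-\hat k(V,x)|\le4^{\drop(k)}$.
\end{lemma}

\begin{lemma}\label{lem:fractional}
There is a probability measure $\mu$ on a countable set of experts such that, for all $x_1,\ldots,x_n\in\X$ and $f\in\F$,
\[
\mu\left(v:\ \sum_{t=1}^n\big(v_t(x_1,\ldots,x_t)-f(x_t)\big)^2\le16n\beta^2\right)\ge e^{-9D}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:fractional}}]
The experts are indexed by $\omega\in\mathbb Z^n$. Expert $\omega$ starts with $V=\F$. On round $t$ it computes $\hat k_t=\hat k(V,x_t)$ and predicts $\beta(\hat k_t+\omega_t)$. If $\omega_t\ne0$ and $V(x_t,\hat k_t+\omega_t)$ is nonempty, it replaces $V$ by this set. If $D=0$, Lemma~\ref{lem:drop} shows that the expert $\omega=0$ is always within $2\beta$ of $f$, and we take $\mu$ to be a point mass.

Suppose that $D\ge1$, and let $p=D/n$. Under $\mu$, the coordinates $\omega_t$ are independent, with
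\[
\mu(\omega_t=0)=\frac1Z,\qquad \mu(\omega_t=k)=\frac{p}{Zk^2}\quad\text{for }|k|\ge2 .
\]
The normalizing constant satisfies $Z\le1+2p$.

Fix $f$ and the sequence, and write $\Delta_t=\lfloor f(x_t)/\beta\rfloor-\hat k_t$. Put $q_t=\min\{1,p\Delta_t^2\}$ if $|\Delta_t|\ge2$, and $q_t=0$ otherwise. Define a second law $Q$ one round at a time: with probability $q_t$ set $\omega_t=\Delta_t$, which we call a correction, and otherwise set $\omega_t=0$.

Under $Q$ the function $f$ never leaves $V$, so the drops at the corrections sum to at most $D$. By Lemma~\ref{lem:drop}, each of these drops is at least one. Hence, on every path, there are at most $D$ corrections, and
\begin{align}\label{eq:density}
\frac{Q(\omega)}{\mu(\omega)}\le Z^n\prod_{t:\,\omega_t\ne0}\Delta_t^4\le e^{2D}\,256^{D}.
\end{align}
The compensator of the number of corrections is $\sum_tq_t$, so $\E_Q\sum_tq_t\le D$.

The error on round $t$ is at most $\beta(|\Delta_t-\omega_t|+1)$. This is at most $2\beta$ unless $|\Delta_t|\ge2$ and no correction is made, in which case it is at most $\frac32\beta|\Delta_t|$. When $|\Delta_t|\ge2$ we have $(1-q_t)\Delta_t^2\le q_t/p$. The expected sum of squared errors under $Q$ is therefore at most
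\[
4n\beta^2+\tfrac94\beta^2D/p\le7n\beta^2 .
\]
By Markov's inequality, the event in the statement has $Q$-probability at least $1/2$. By \eqref{eq:density}, its $\mu$-probability is at least $\frac12e^{-2D}256^{-D}\ge e^{-9D}$.
\end{proof}

\section{Deterministic inequalities}\label{sec:pathwise}

We write $\nu(g)$ for $\int g\,d\nu$. To \emph{reweight} a probability measure $\nu$ by a positive function $G$ is to replace it by $G\,d\nu/\nu(G)$. In this section, $(\Omega,\mu)$ is a probability space, $A$ is an event with $\mu(A)>0$, and $\rho=\mu(\cdot\mid A)$. The first lemma contains the standard regret inequalities for Bayesian mixtures and for exponential weights \cite{CBL}.

\begin{lemma}\label{lem:regret}
Let $G_1,\ldots,G_J$ be measurable functions that are bounded above and bounded away from zero. Let $\mu_1=\mu$, and obtain $\mu_{j+1}$ by reweighting $\mu_j$ by $G_j$. Then
\begin{align}\label{eq:logregret}
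\sum_{j=1}^J\big(\rho(\log G_j)-\log\mu_j(G_j)\big)\le\log\frac1{\mu(A)} .
\end{align}
In particular, if $G_j=\exp(\eta h_j)$ with $\eta>0$ and $|h_j|\le1$, then
\begin{align}\label{eq:hedge}
\sum_{j=1}^J\big(\rho(h_j)-\mu_j(h_j)\big)\le\frac1\eta\log\frac1{\mu(A)}+\frac{\eta J}2 .
\end{align}
\end{lemma}

The second lemma goes from probability to a pathwise statement. Suppose that at step $j$ we are given the law of a random parameter $\theta$ and a jointly measurable function $Z_j(\theta,\omega)$ with $|Z_j|\le4$, and that we must choose a value $\theta_j$. The law and the function may depend in any way on our earlier choices. If each $\theta_j$ were drawn at random, the differences $\E_\theta Z_j(\theta,\omega)-Z_j(\theta_j,\omega)$ would form a martingale difference sequence for each $\omega$. The resulting bound of Azuma--Hoeffding type can be enforced with certainty.

\begin{lemma}\label{lem:azuma}
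For every $\gamma>0$ there is a rule for choosing $\theta_j$, using only $\mu$ and the data of steps $1,\ldots,j$, such that for all $J$ and all $A$ simultaneously,
\begin{align}\label{eq:azuma}
\sum_{j=1}^J\rho\big(\E_\theta Z_j(\theta,\cdot)-Z_j(\theta_j,\cdot)\big)\le\frac1\gamma\log\frac1{\mu(A)}+8\gamma J .
\end{align}
\end{lemma}

The rule is the method of conditional expectations with an exponential potential, as in Spencer's balancing games \cite{Spencer}. We shall run it on \emph{pairs} of experts. A potential over pairs was used in \cite{EIO} to derandomize dimension reduction.

\section{Rounding: fractional covers are enough}\label{sec:rounding}

Fix a probability space $(\Omega,\mu)$. An \emph{online algorithm} reads measurable functions $v_1,v_2,\ldots:\Omega\to\reals$ and outputs real numbers $u_1,u_2,\ldots$, where $u_t$ is a deterministic function of $v_1,\ldots,v_t$.

\begin{theorem}\label{thm:rounding}
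For every $H\ge0$ and $r>0$ there is a set of at most $e^{CH}$ online algorithms with the following property. Let $n\ge1$, let $v_1,\ldots,v_n$ be arbitrary, and let $f\in\reals^n$ be such that
\[
A=\left\{\omega:\ \sum_{t=1}^n(v_t(\omega)-f_t)^2\le r^2\right\}
\]
satisfies $\mu(A)\ge e^{-H}$. Then one of the algorithms achieves $\sum_{t=1}^n(u_t-f_t)^2\le2^{26}r^2$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:equiv} and of the upper bound in Theorem~\ref{thm:main}}]
The uniform measure on a cover shows that $\cN_2^*\le\cN_2$. Conversely, let $\mu$ be a fractional cover of size $K$ at scale $2^{-13}\alpha$. Apply Theorem~\ref{thm:rounding} with $H=\log K$ and $r=2^{-13}\alpha\sqrt n$. On the path $\epsilon$, the input on round $t$ is the function $\bv\mapsto\bv_t(\epsilon)$. This input depends only on $\epsilon_1,\ldots,\epsilon_{t-1}$, so each algorithm defines a predictable process. These processes form an $\alpha$-cover, which proves Theorem~\ref{thm:equiv}.

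For Theorem~\ref{thm:main}, take $\mu$ from Lemma~\ref{lem:fractional} with $\beta=2^{-15}\alpha$, and set $H=9D$ and $r=4\beta\sqrt n$. The input on round $t$ is $v\mapsto v_t(x_1,\ldots,x_t)$. Each algorithm is then an expert, and one of them has squared error at most $2^{30}n\beta^2=n\alpha^2$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:rounding}. It is convenient to let time be continuous. For $s\in(t-1,t]$, put $v(s,\omega)=v_t(\omega)$ and $f(s)=f_t$. For an interval $I$, write $\norm{a}_I^2=\int_Ia(s)^2ds$. After reading $v_t$, an algorithm will construct a step function $u(s)$ on $(t-1,t]$ and output $u_t=\int_{t-1}^tu(s)\,ds$. By Jensen's inequality, it is enough to bound $\norm{u-f}_{(0,n]}$. We regard $\norm{v-f}_I$ as a function of $\omega$.

\begin{lemma}\label{lem:median}
Let $\pi$ be a probability measure on $\Omega$, and for $s\in I$ let $u(s)$ be the smallest median of $v(s,\cdot)$ under $\pi$. If $\pi(\norm{v-f}_I\le\delta)\ge3/4$, then $\norm{u-f}_I\le\sqrt3\,\delta$.
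\end{lemma}

If $H\le\log(4/3)$, the lemma shows that one algorithm suffices, namely the median under $\mu$. Otherwise we may replace $H$ by $\max\{H,1\}\le4H$. So assume that $H\ge1$, and put
\[
R=r/\sqrt H,\qquad\gamma=2^{-11},\qquad\eta=2^{-9}.
\]

\subsection{The algorithms}

An \emph{instruction} is a quadruple $(i,m,m',\sigma)$ of integers with $i\ge0$, $1\le m\le2^{4^i}$, $0\le m'\le2^{4^i}$ and $\sigma\in\{\pm1\}$. Its \emph{weight} is $4^i$. We define an algorithm for each finite list of instructions.

The algorithm keeps two probability measures on $\Omega$, both initially equal to $\mu$. The measure $\pi$ is used for prediction, and the measure $\lambda$ is used for timing. Time is divided into epochs, and the measures change only at the end of an epoch. The first epoch starts at time $0$. An epoch that starts at time $S$ proceeds as follows.

\paragraph{Prediction.} Let $u(s)$ be the smallest median of $v(s,\cdot)$ under $\pi$.

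\paragraph{Clocks.} Naming the end of an epoch directly would cost about $\log n$ bits. Instead, we measure time by the mass of the experts that have moved away from $u$. Put $d(s,\omega)=\norm{v(\cdot,\omega)-u}_{(S,s]}$. For each level $i\ge0$, let $\varphi_i$ be the function that equals $0$ on $[0,\frac43 2^iR]$, equals $1$ on $[\frac53 2^iR,\infty)$, and is linear in between. For integers $m\ge0$, define
\[
c_i(s)=\lambda\big(\varphi_i(d(s,\cdot))\big),\qquad\tau_{i,m}=\inf\big\{s\ge S:\ c_i(s)\ge m2^{-4^i}\big\}.
\]
Each clock $c_i$ is continuous and nondecreasing, starts at $0$, and is at most $1$. We call $\tau_{i,m}$ an \emph{alarm of level $i$}. It equals $\infty$ if the threshold is never reached.

If no instruction is left, the epoch never ends. Otherwise, let $(i,m,m',\sigma)$ be the next instruction. The epoch ends at $S'=\tau_{i,m}$, and at that time the algorithm makes two updates.

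\paragraph{Update of $\lambda$.} If $i=0$, leave $\lambda$ unchanged. If $i\ge1$, reweight it by $1+2^{4^{i-1}}g$, where
\begin{align}\label{eq:g}
g(\omega)=\varphi_{i-1}\big(d(\tau_{i-1,m'+1}\wedge S',\omega)\big)-\varphi_{i-1}\big(d(\tau_{i-1,m'}\wedge S',\omega)\big)\in[0,1].
\end{align}

\paragraph{Update of $\pi$.} Let $I=(S,S']$. The functions on $I$ that are constant on each $I\cap(t-1,t]$ form a finite-dimensional Euclidean space with norm $\norm\cdot_I$. Let $\theta=(\xi,\phi)$, where $\xi$ is a standard Gaussian vector in this space and $\phi$ is independent and uniform on $[0,2\pi]$. Our test functions are the random Fourier features \cite{RR}
\[
h_\theta(a)=\cos\big(\sqrt8\,\langle\xi,a\rangle/R+\phi\big),
\]
which satisfy
\begin{align}\label{eq:kernel}
\E_\theta\,h_\theta(a)h_\theta(b)=\tfrac12\exp\big(-4\norm{a-b}_I^2/R^2\big).
\end{align}
Write $h_\theta(\omega)$ for the value of $h_\theta$ at the restriction of $v(\cdot,\omega)$ to $I$. The algorithm runs the rule of Lemma~\ref{lem:azuma} on $(\Omega\times\Omega,\mu\otimes\mu)$, with one step per epoch. The function for the present step is
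\begin{align}\label{eq:Z}
Z\big(\theta,(\omega,\omega')\big)=\big(h_\theta(\omega)-\pi(h_\theta)\big)\big(h_\theta(\omega')-\pi(h_\theta)\big).
\end{align}
With the value of $\theta$ chosen by the rule, reweight $\pi$ by $\exp(\eta\sigma h_\theta)$.

\medskip
Everything done up to time $t$ is determined by the list and by $v_1,\ldots,v_t$, so this is an online algorithm. The set in Theorem~\ref{thm:rounding} consists of the algorithms whose lists have total weight at most $2^{24}H$. Writing $i$ in unary, we can encode an instruction in a self-delimiting way with $(i+1)+2(4^i+1)+1\le6\cdot4^i$ bits. Hence the set has at most $e^{CH}$ elements.

\subsection{The choice of instructions}

Fix $v_1,\ldots,v_n$, $f$ and $A$ as in the theorem, and let $\rho=\mu(\cdot\mid A)$. We choose the list one epoch at a time, using all of these data.

Suppose an epoch starts at $S$. Extend its median $u$ and its clocks up to time $n$, as though the epoch never ended, and put $e(s)=\norm{u-f}_{(S,s]}$. Call the alarm $\tau_{i,m}$ \emph{timely} if
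\[
\tau_{i,m}\le n\qquad\text{and}\qquad2^iR\le e(\tau_{i,m})\le2^{i+1}R .
\]
A timely alarm necessarily has $1\le m\le2^{4^i}$. A level need not have a timely alarm. In that case, however, the experts near $f$ have very small mass under $\lambda$, and they can be singled out.

\begin{lemma}\label{lem:silent}
Let $i\ge1$ and $S<S'\le n$. Suppose that $e(S')\ge2^iR$ and that no alarm of level $i-1$ is timely. Then, for some $m'\in\{0,\ldots,2^{4^{i-1}}\}$, the function $g$ in \eqref{eq:g} satisfies
\[
\lambda(g)\le2^{-4^{i-1}},\qquad\text{and}\qquad g=1\ \text{ on the event }\ \big\{\norm{v-f}_{(S,S']}\le2^{i-1}R/3\big\}.
\]
\end{lemma}

If there is a timely alarm, choose one, $\tau_{i,m}$, with the smallest level $i$, and end the epoch at $S'=\tau_{i,m}$. Take $m'$ from Lemma~\ref{lem:silent} if $i\ge1$, and take $m'=0$ otherwise. The parameter $\theta$ chosen at time $S'$ does not depend on $\sigma$, so we may take $\sigma$ to be the sign of $\rho(h_\theta)-\pi(h_\theta)$. We call such an epoch \emph{complete}. If there is no timely alarm, the list ends, and $(S,n]$ is the \emph{last} epoch.

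Let $I_j$ be the $j$th epoch. Let $\pi_j,\lambda_j$ be the measures in force during it, and put $w_j^2=\rho\big(\norm{v-f}_{I_j}^2\big)$. Since $\rho$ is supported on $A$ and the epochs are disjoint,
\begin{align}\label{eq:budget}
\sum_jw_j^2\le r^2=HR^2 .
\end{align}

\subsection{The number of epochs}

\begin{lemma}\label{lem:epochs}
There are at most $3\cdot10^6H$ complete epochs.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:epochs}}]
Suppose that the first $J$ epochs are complete. For the features of epoch $j$, put
\[
\Gamma_j(\theta)=\rho(h_\theta)-\pi_j(h_\theta),
\]
and let $\theta_j$ be the parameter chosen by the algorithm. We bound $\sum_j\Gamma_j(\theta_j)^2$ from below and from above.

Consider first an epoch with $w_j^2\le R^2/128$, and put $\kappa=\exp(-4\norm{v-f}_{I_j}^2/R^2)$. Then
\[
\rho(\kappa)\ge1-4w_j^2/R^2\ge1-\tfrac1{32}.
\]
The epoch is complete, so $\norm{u-f}_{I_j}\ge R$. By Lemma~\ref{lem:median}, the event $\norm{v-f}_{I_j}>R/2$ has $\pi_j$-probability at least $1/4$. Therefore
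\[
\pi_j(\kappa)\le1-\tfrac14(1-e^{-1})\le1-\tfrac5{32}.
\]
By \eqref{eq:kernel}, we have $\E_\theta\big[\Gamma_j(\theta)h_\theta(f)\big]=\frac12(\rho(\kappa)-\pi_j(\kappa))\ge\frac1{16}$ and $\E_\theta h_\theta(f)^2=\frac12$. The Cauchy--Schwarz inequality gives $\E_\theta\Gamma_j(\theta)^2\ge1/128$. By \eqref{eq:budget}, at most $128H$ epochs have $w_j^2>R^2/128$, and so
\[
\sum_{j=1}^J\E_\theta\Gamma_j(\theta)^2\ge\frac J{128}-H .
\]

The integral of \eqref{eq:Z} against $\rho\otimes\rho$ is $\Gamma_j(\theta)^2$. Moreover, $\rho\otimes\rho$ is $\mu\otimes\mu$ conditioned on $A\times A$, an event of probability at least $e^{-2H}$. Thus \eqref{eq:azuma} yields
\[
\sum_{j=1}^J\Gamma_j(\theta_j)^2\ \ge\ \frac J{128}-H-\frac{2H}\gamma-8\gamma J\ =\ \frac J{256}-4097H .
\]
On the other hand, $|\Gamma_j|\le2$. By the choice of the signs and the regret inequality \eqref{eq:hedge},
\[
\sum_{j=1}^J\Gamma_j(\theta_j)^2\ \le\ 2\sum_{j=1}^J\sigma_j\Gamma_j(\theta_j)\ \le\ \frac{2H}\eta+\eta J\ =\ 1024H+\frac J{512}.
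\]
The two bounds give $J\le512\cdot5121\,H\le3\cdot10^6H$.
\end{proof}

\subsection{The weight of the list and the error}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rounding}}]
By Lemma~\ref{lem:epochs}, the construction stops. There are $J\le3\cdot10^6H$ complete epochs, with levels $i_1,\ldots,i_J$, followed by a last epoch $I_{J+1}$, which may be empty.

Let $i_{J+1}$ be the largest $i\ge0$ with $\norm{u-f}_{I_{J+1}}\ge2^iR$, or $0$ if there is none. No alarm of the last epoch is timely. Hence, if $i_{J+1}\ge1$, Lemma~\ref{lem:silent} applies to it with $S'=n$. For the purpose of the analysis only, we perform the corresponding update of $\lambda$ at time $n$. For every $j\le J+1$ we now have
\begin{align}\label{eq:err}
\norm{u-f}_{I_j}\le2^{i_j+1}R .
\end{align}

Let $G_j$ be the function by which $\lambda_j$ is reweighted, with $G_j=1$ if $i_j=0$. We claim that
\begin{align}\label{eq:gain}
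\rho(\log_2G_j)-\log_2\lambda_j(G_j)\ \ge\ 4^{i_j-1}-\frac{9w_j^2}{R^2}-1 .
\end{align}
If $i_j=0$, the left-hand side is zero and the right-hand side is negative. If $i_j\ge1$, Lemma~\ref{lem:silent} gives $\lambda_j(G_j)\le2$. Also, $\log_2G_j$ is nonnegative, and it is at least $4^{i_j-1}$ where $g=1$. By Lemma~\ref{lem:silent} and Markov's inequality,
\[
\rho(g=1)\ge1-\frac{9w_j^2}{4^{i_j-1}R^2}.
\]
This proves \eqref{eq:gain}.

By the regret inequality \eqref{eq:logregret}, the left-hand sides of \eqref{eq:gain} sum to at most $H/\log2\le2H$. Using \eqref{eq:budget}, we obtain
\[
\sum_{j=1}^{J+1}4^{i_j}\le4\,(11H+J+1)\le2^{24}H .
\]
The chosen list therefore belongs to our set. By \eqref{eq:err}, its algorithm satisfies
\[
\norm{u-f}_{(0,n]}^2\le4R^2\sum_{j=1}^{J+1}4^{i_j}\le2^{26}HR^2=2^{26}r^2 .\qedhere
\]
\end{proof}

\section{Some Open Questions}

\begin{enumerate}
\item Haussler's bound for VC classes has the form $(C/\delta)^d$, and so does the fractional bound \eqref{eq:example}. Our rounding loses a constant factor in the exponent. Do $(C/\delta)^d$ deterministic experts suffice for every class of Littlestone dimension $d$?
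\item The kernel \eqref{eq:kernel} uses the Euclidean structure. Does Theorem~\ref{thm:equiv} hold for $\ell_p$ covers with $2<p<\infty$, with constants that depend only on $p$?
\item The algorithms of Section~\ref{sec:rounding} integrate over all pairs of experts. For which classes can a cover of the size given by Theorem~\ref{thm:main} be evaluated efficiently?
\end{enumerate}

\appendix

\section{Proofs of the lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:drop}}]
Write $\hat k=\hat k(V,x)$, and suppose that $k\ne\hat k$. Let $j\ge0$ satisfy $2^j<|k-\hat k|$. The values at $x$ of the two classes $V(x,k)$ and $V(x,\hat k)$ are separated by a gap of length at least $(|k-\hat k|-1)\beta\ge2^j\beta$.

Suppose that both classes had the same dimension $d$ as $V$ at scale $2^j\beta$. Take $x$ as the first point, with the midpoint of the gap as $\bs_1$, and continue on each side with a process of length $d$ shattered by the corresponding class. This gives $\fat_{2^j\beta}(V)\ge d+1$, a contradiction. So the dimension at this scale drops for at least one of the two classes.

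There are at least $\log_2|k-\hat k|$ such values of $j$, and no dimension increases on passing to a subclass. Hence
\[
\log_2|k-\hat k|\le\drop(k)+\drop(\hat k)\le2\,\drop(k).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:regret}}]
Let $L=d\mu_{J+1}/d\mu=\prod_jG_j/\mu_j(G_j)$. The left-hand side of \eqref{eq:logregret} equals $\rho(\log L)$. By Jensen's inequality,
\[
\rho(\log L)\le\log\rho(L)=\log\frac{\mu_{J+1}(A)}{\mu(A)}\le\log\frac1{\mu(A)}.
\]
Inequality \eqref{eq:hedge} follows because $\log\mu_j(e^{\eta h_j})\le\eta\mu_j(h_j)+\eta^2/2$ by Hoeffding's lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:azuma}}]
Put $G_{j,\theta}(\omega)=\exp\big\{\gamma\big(\E_{\theta'}Z_j(\theta',\omega)-Z_j(\theta,\omega)\big)\big\}$. By Hoeffding's lemma, $\E_\theta G_{j,\theta}(\omega)\le e^{8\gamma^2}$ for each $\omega$. Start with $\mu_1=\mu$. Given $\mu_j$, Fubini's theorem shows that some $\theta_j$ satisfies $\mu_j(G_{j,\theta_j})\le e^{8\gamma^2}$. Choose such a value, and obtain $\mu_{j+1}$ by reweighting $\mu_j$ by $G_{j,\theta_j}$. This rule involves neither $A$ nor $J$, and \eqref{eq:logregret} gives \eqref{eq:azuma}.
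\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:median}}]
Let $B=\{\norm{v-f}_I\le\delta\}$. For each $s\in I$, the event $|v(s,\cdot)-f(s)|\ge|u(s)-f(s)|$ has probability at least $1/2$, because $u(s)$ is a median. Its intersection with $B$ has probability at least $\pi(B)-1/2$. Integrating over $s$ gives
\[
\big(\pi(B)-\tfrac12\big)\norm{u-f}_I^2\le\int_B\norm{v-f}_I^2\,d\pi\le\pi(B)\,\delta^2 .
\]
Finally, $\pi(B)/(\pi(B)-\frac12)\le3$ when $\pi(B)\ge3/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:silent}}]
Let $m'$ be the largest integer with $\tau_{i-1,m'}\le n$ and $e(\tau_{i-1,m'})<2^{i-1}R$. It exists and lies in the stated range, since $\tau_{i-1,0}=S$ and $c_{i-1}\le1$. Put
\[
a=\tau_{i-1,m'},\qquad b=\tau_{i-1,m'+1}\wedge S'.
\]
The function $e$ is nondecreasing, so $a<S'$ and $g=\varphi_{i-1}(d(b,\cdot))-\varphi_{i-1}(d(a,\cdot))$. By continuity of the clock,
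\[
\lambda(g)=c_{i-1}(b)-c_{i-1}(a)\le(m'+1)2^{-4^{i-1}}-m'2^{-4^{i-1}}=2^{-4^{i-1}}.
\]

We claim that $e(b)\ge2^iR$. If $b=S'$, this is the hypothesis. Otherwise $b=\tau_{i-1,m'+1}\le n$, and $e(b)\ge2^{i-1}R$ by the maximality of $m'$. This alarm is not timely, so $e(b)>2^iR$.

Now let $\omega$ satisfy $\norm{v(\cdot,\omega)-f}_{(S,S']}\le2^{i-1}R/3$. By the triangle inequality, $d(a,\omega)\le\frac43 2^{i-1}R$ and $d(b,\omega)\ge\frac53 2^{i-1}R$. Hence $g(\omega)=1$.
\end{proof}

\section{Proofs of the lower bound and the corollaries}

\begin{proof}[\textbf{Proof of the lower bound in Theorem~\ref{thm:main}}]
Let $d=\min\{n,\fat_{6\alpha}(\F)\}$, and assume that $d\ge1$. Put $k=\lfloor n/d\rfloor\ge n/(2d)$. Take a process of length $d$ that is shattered at scale $6\alpha$, and follow it along the signs $\epsilon_k,\epsilon_{2k},\ldots,\epsilon_{dk}$. Let $z_j$ and $s_j$ be its $j$th point and threshold, and let $f_\epsilon\in\F$ satisfy $\epsilon_{jk}(f_\epsilon(z_j)-s_j)\ge3\alpha$ for all $j\le d$. Define $\x$ to equal $z_j$ on the block of rounds $(j-1)k<t\le jk$, and to equal a fixed point on any remaining rounds.

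Fix a real-valued predictable process $\bv$, and let $\bar v_j$ be its average over block $j$. Both $\bar v_j$ and $s_j$ are determined by $\epsilon_1,\ldots,\epsilon_{jk-1}$. For uniform $\epsilon$, the event $\epsilon_{jk}(\bar v_j-s_j)\le0$ therefore has conditional probability at least $1/2$. On this event, block $j$ contributes at least $9k\alpha^2$ to the squared distance between $\bv$ and $f_\epsilon$.

By the Azuma--Hoeffding inequality, more than $d/4$ of these events occur, except with probability at most $e^{-d/8}$. When they do, the squared distance exceeds $9kd\alpha^2/4>n\alpha^2$. Thus $\bv$ is $\alpha$-close to $f_\epsilon$ on at most an $e^{-d/8}$ fraction of the paths $\epsilon$, and a cover has at least $e^{d/8}$ elements.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:classical}}]
For a $[-1,1]$-valued class, $\fat_\delta=0$ when $\delta>2$. So at most $C\log(2/\alpha)$ terms of the sum in \eqref{eq:main} are nonzero, and each is at most $\fat_{c\alpha}$. This proves the second statement. For the first, take the experts of Theorem~\ref{thm:main} with $\alpha=\sqrt\delta/2$, and round their predictions to $\{0,1\}$. Each disagreement with $f$ contributes at least $1/4$ to the squared error before rounding, so there are at most $\delta n$ of them. The last statement follows from the two sides of \eqref{eq:main}, since $\sum_j2^{-jq}$ is finite.
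\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:integral}}]
The lower bound follows from $\sup_n\log\cN_2(\F,\delta,n)\ge\fat_{6\delta}(\F)/8$. For the upper bound, Theorem~\ref{thm:main} and subadditivity of the square root give, for every $\alpha\ge0$,
\begin{align}\label{eq:int}
\int_\alpha^\infty\sup_n\sqrt{\log\cN_2(\F,\delta,n)}\,d\delta\le C\sum_{j\ge0}\int_\alpha^\infty\sqrt{\fat_{c2^j\delta}(\F)}\,d\delta\le\frac Cc\sum_{j\ge0}2^{-j}\int_{c\alpha}^\infty\sqrt{\fat_\delta(\F)}\,d\delta .
\end{align}
The sequential chaining bound of \cite{RST15} states that, for $\F\subseteq[-1,1]^\X$ and $\alpha\in(0,1]$,
\[
\Rad_n(\F)\le4n\alpha+12\sqrt n\int_\alpha^1\sqrt{\log\cN_2(\F,\delta,n)}\,d\delta .
\]
For $\alpha>1$ we trivially have $\Rad_n(\F)\le n\alpha$. Inserting \eqref{eq:int} and renaming $c\alpha$ as $\alpha$ proves \eqref{eq:rv}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:sudakov}}]
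Write $\Rad=\Rad_n(\F)$, which we may assume is finite. We first recall the block argument of \cite{BPS,RST15}. Let $1\le d\le\min\{n,\fat_\delta(\F)\}$ and $k=\lfloor n/d\rfloor$. Take a process of length $d$ shattered at scale $\delta$, and repeat each of its points for $k$ rounds. After block $j$, branch according to the sign of the sum $Y_j$ of the $k$ signs in that block, breaking ties in a fixed way. Choose $f$ to realize the resulting pattern. The terms involving the thresholds have mean zero, and so do the terms from any remaining rounds. By Khintchine's inequality,
\[
\Rad\ge\frac\delta2\sum_{j=1}^d\E|Y_j|\ge\frac{\delta d}2\sqrt{\frac k2}\ge\frac{\delta\sqrt{dn}}4 .
\]
Thus $\min\{n,\fat_\delta(\F)\}\le16\Rad^2/(n\delta^2)$. When $\delta>4\Rad/n$, the right-hand side is less than $n$, so it bounds $\fat_\delta(\F)$ itself.

Let $\alpha_0=5\Rad/(cn)$, with $c$ as in \eqref{eq:main}. For $\alpha\ge\alpha_0$, the bound just proved applies to each term of the sum in \eqref{eq:main}, and hence $\log\cN_2(\F,\alpha,n)\le C\Rad^2/(n\alpha^2)$.

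For $\alpha<\alpha_0$, equip $\reals^n$ with the norm $(\frac1n\sum_ta_t^2)^{1/2}$. The ball of radius $\alpha_0$ has an $\alpha$-net of size at most $(3\alpha_0/\alpha)^n$. Adding each vector of this net to each process of an $\alpha_0$-cover preserves predictability and gives an $\alpha$-cover. Therefore
\[
\log\cN_2(\F,\alpha,n)\le Cn+n\log\frac{3\alpha_0}\alpha\le Cn\,\frac{\alpha_0^2}{\alpha^2}\le\frac{C\,\Rad^2}{n\alpha^2}.\qedhere
\]
\end{proof}

\end{document}
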